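\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\varphi}
\newcommand{\free}{\operatorname{free}}

\title{The uniqueness problem for limits of cycle matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local-global convergence of bounded-degree graphs is known to imply quotient-convergence of their cycle matroids. We determine how far the converse holds. Our rigidity theorem says that, under a natural $3$-connectivity condition, the quotients of the cycle matroid of a graphing determine all of its colored local statistics. We then solve the uniqueness problem with no connectivity assumption: for bounded-degree graphings, having the same matroid quotients is exactly the equivalence relation generated by local-global equivalence and measurable Whitney operations.

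The proofs build on an idea of Borb\'enyi, Terlov and T\'oth, who use infinitely-ended leafless forests as substitutes for cycles. We combine it with counting arguments and a strict inequality for Bernoulli percolation.

For finite graphs of bounded degree, it follows that the two notions of convergence agree on $5$-connected graphs, and on graphs of large girth and minimum degree at least $3$. They differ on $4$-connected graphs. We also obtain a graphing whose cycle matroid is not a limit of finite graphic matroids, even when no degree bound is imposed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A limit theory for a class of finite structures has to say when two limit objects describe the same limit. For sparse graphs the limit objects are graphings, which are measure-preserving Borel graphs \cite{LovBook,HLS}. Matroids received a limit theory only recently, in work of Lov\'asz \cite{LovMatroid} and of B\'erczi, Borb\'enyi, Lov\'asz and T\'oth \cite{BBLTq,BBLTc}. Its basic examples are the cycle matroids of bounded-degree graphs, and their limits are cycle matroids of graphings. In this paper we determine when two graphings give the same matroid limit.

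\subsection{Two notions of convergence}

The rank function of the cycle matroid of a graphing $\cG=(X,E,\mu)$ is
\[
\rho_\cG(F)=\mu(X)-\int_X\frac{1}{|[x]_F|}\,d\mu(x),\qquad F\subseteq E\text{ Borel},
\]
where $[x]_F$ is the component of $x$ in $(X,F)$. For a finite graph $G$ with the uniform probability measure, this is the usual rank $r_G$ divided by $|V(G)|$.

A Borel partition $E=E_1\sqcup\dots\sqcup E_k$ defines a \textbf{$k$-quotient}, the setfunction $I\mapsto\rho_\cG(\bigcup_{i\in I}E_i)$ on subsets of $[k]$. Let $Q_k(\cG)\subseteq\mathbb R^{2^k}$ be the closure of the set of $k$-quotients. A sequence of rank functions \textbf{quotient-converges} if these sets converge in the Hausdorff metric for every $k$. Two graphings are \textbf{quotient-equivalent} if their sets $Q_k$ agree for every $k$, that is, if they define the same matroid limit.

On the graph side, a Borel coloring $f:X\to[k]$ pushes $\mu$ forward to a measure $P_r(\cG,f)$ on isomorphism types of colored rooted $r$-balls. Let $L_{r,k}(\cG)$ be the closure of the set of these measures. \textbf{Local-global convergence} is Hausdorff convergence of all the sets $L_{r,k}$ \cite{BR,HLS}. We write $\cG\preceq\cH$ if $L_{r,k}(\cG)\subseteq L_{r,k}(\cH)$ for all $r,k$. If equality always holds, the graphings are \textbf{local-global equivalent}, and we write $\cG\equiv\cH$.

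\textit{Graphings in this paper have bounded degree, finite total measure and no isolated vertices. Null sets are discarded without comment.}

The main convergence theorem of \cite{BBLTc} states that local-global convergence implies quotient-convergence. To our knowledge, no converse was known. A quotient records only how many components each union of color classes has, and it is not evident that such data determine even the degree distribution.

One loss of information is unavoidable. A \textbf{weak isomorphism} is a rank-preserving Borel bijection between edge sets, and we write $\cG\simeq\cH$ if one exists. Weakly isomorphic graphings have the same quotients. Borb\'enyi, Terlov and T\'oth \cite{BTT} extended Whitney's theorem \cite{Whitney} to graphings, showing that all weak isomorphisms come from measurable splits, joins and twists. We show that nothing else is lost.

\subsection{Summary of main contributions}

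\begin{enumerate}
\item \emph{Rigidity of limits.} A sufficiently connected graphing is determined by its matroid quotients up to local-global equivalence, and the quotients also detect the preorder $\preceq$ (Theorem~\ref{thm:rigid}).
\item \emph{Classification.} For arbitrary graphings, quotient-equivalence is generated by $\equiv$ and $\simeq$ (Theorem~\ref{thm:class}).
\item \emph{Finite graph sequences.} We describe all sequences of finite graphic matroids that converge to the cycle matroid of a sufficiently connected graphing (Theorem~\ref{thm:finite}). For some graphings there are none (Corollary~\ref{cor:nonapprox}).
\end{enumerate}

\subsection{Rigidity of matroid limits}

Following \cite{BTT}, we call an infinite connected graph \textbf{weakly $n$-connected} if all components stay infinite after the removal of fewer than $n$ vertices.

\begin{defn}
A graphing is \textbf{well connected} if almost every component is infinite and is either $3$-connected, or weakly $3$-connected with infinitely many ends.
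\end{defn}

A weakly $3$-connected graph with one end is $3$-connected, so this is the hypothesis of the general rigidity theorem in \cite{BTT}. It includes acyclic graphings of minimum degree at least $3$.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\cG$ be a well-connected graphing and let $\cH$ be any graphing.
\begin{enumerate}
\item Suppose that $\cG$ and $\cH$ have the same total edge measure. Then $Q_k(\cG)\subseteq Q_k(\cH)$ for all $k$ if and only if $\cG\preceq\cH$.
\item The graphings $\cG$ and $\cH$ are quotient-equivalent if and only if $\cG\equiv\cH$.
\end{enumerate}
\end{thm}

\subsection{Classification up to quotient-equivalence}

Our second theorem has no connectivity hypothesis.

\begin{thm}[Uniqueness of matroid limits]\label{thm:class}
Two graphings $\cG$ and $\cH$ are quotient-equivalent if and only if there are graphings $\cG_i$ and $\cH_i$ with
\[
\cG\simeq\cG_1\equiv\cG_2\simeq\cG_3\equiv\cH_3\simeq\cH_2\equiv\cH_1\simeq\cH.
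\]
\end{thm}

By \cite[Theorem 1.4]{BTT}, each of the four weak isomorphisms can be carried out by measurable Whitney operations. We do not know the shortest chain that always suffices.

\subsection{Convergence of finite graph sequences}

In the next statement, neither a degree bound nor a particular normalization is assumed for the finite graphs. Both are forced by the limit.

\begin{thm}[Convergence of graphic matroids]\label{thm:finite}
Let $\cG$ be a well-connected graphing on a probability space, let $H_n$ be finite multigraphs, and let $c_n>0$. The following are equivalent.
\begin{enumerate}
\item The functions $r_{H_n}/c_n$ quotient-converge to $\rho_\cG$.
\item One can delete from $H_n$ an edge set of rank $o(c_n)$, and then the isolated vertices, so that the resulting graphs are simple, have uniformly bounded degree and $(1+o(1))c_n$ vertices, and converge locally-globally to $\cG$.
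\end{enumerate}
\end{thm}

\begin{cor}\label{cor:equiv}
Let $(G_n)$ be finite graphs of uniformly bounded degree with $|V(G_n)|\to\infty$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item every $G_n$ is $5$-connected;
\item the $G_n$ are $3$-connected and form an expander family;
\item the $G_n$ have minimum degree at least $3$, and $o(|V(G_n)|)$ cycles of each fixed length.
\end{enumerate}
Then $(\rho_{G_n})$ quotient-converges if and only if $(G_n)$ converges locally-globally.
\end{cor}

The number $5$ is best possible, by Example~\ref{ex:four}. Case (c) shows that the question of Hatami, Lov\'asz and Szegedy \cite{HLS} on the local-global convergence of random regular graphs is equivalent to the corresponding question about their cycle matroids.

The Aldous--Lyons conjecture is false \cite{BCLV,BCV}, so some graphings are not limits of finite graphs. Their matroids could still have been limits of the matroids of quite different graphs. Theorem~\ref{thm:finite} rules this out.

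\begin{cor}\label{cor:nonapprox}
There is a graphing $\cG$ such that no sequence of finite graphic matroids, however normalized, quotient-converges to $\rho_\cG$.
\end{cor}

\subsection{Relation to previous work}

The closest work is \cite{BTT}. Its theorems start from a rank-preserving bijection of edges, or from an approximate one in the finite case. Quotient-equivalence supplies no such bijection. At best it supplies, in the limit, a rank-preserving map that may have uncountable fibers, and such maps need not preserve cycles (Example~\ref{ex:k4}). We take from \cite{BTT} the notion of superfluous edge sets and the central idea that infinitely-ended leafless forests can do the work of cycles. We also use its existence theorem for such forests and its splitting of a graphing into $2$-connected pieces.

Quotient-convergence was introduced in \cite{BBLTq}, and a general theory of measurable matroids is developed in \cite{BIS}. Our results also belong to the study of which observations suffice for local-global convergence. Szegedy \cite{Szegedy} recently showed that colored star statistics suffice. Counting the edges between color classes does not determine even the local limit \cite{BCG}.

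Several ingredients of the proofs are familiar. We recognize vertices by an approximate form of the classical description of the stars of a $3$-connected graph as its non-separating cocircuits; see \cite{Oxley}. The invariant in Subsection~\ref{subsec:perc} comes from the multilinear extension of a submodular function \cite{CCPV}. The passage from approximate containment to an exact factor map is standard for group actions; see \cite{CKT}.

\subsection{Proof ideas}

\noindent{\bf Rigidity.}
Suppose that the quotients of $\cG$ occur in $\cH$. Then each edge set of $\cG$ has a counterpart in $\cH$ of almost the same rank. Removing the stars of a sparse vertex set $Y$ lowers the rank by $\mu(Y)$, so removing their counterpart creates that many finite components in $\cH$. We want these components to be single vertices.

A long cycle has two properties that are visible in a quotient: each of its edges can be deleted without loss of rank, and its small subsets are independent. Together they prevent its counterpart from having small components. An infinitely-ended leafless forest has the same two properties. We cover $\cG-Y$ by sets built from long cycles and such forests. This produces the vertices of $\cH$, and counting shows that they are joined correctly.

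\medskip\noindent{\bf Classification.}
We first pass to an exact rank-preserving map $\fg$ from the edges of one graphing to the edges of the other. The expected rank of Bernoulli percolation depends only on the quotients. It drops strictly if two edges of a $2$-connected piece are made to share a coin, so $\fg$ must be injective on these pieces. When the two edges lie on no common cycle, the strict inequality comes from percolation along a leafless forest. Once $\fg$ is injective on components, we show that it preserves finite cuts, and we pull back the graph structure along it.

\subsection{Examples and obstructions}

\begin{ex}[One-sided containment]\label{ex:k4}
Let $\cG$ be $K_4$ with counting measure. Let $\cH$ be the Cartesian product of a triangle on $\{1,2,3\}$ with the graphing of an irrational rotation, each of the three layers having measure $1$. Send the edges within layer $i$ to the edge $i4$, and the edges between layers $i$ and $j$ to $ij$. For $F\subseteq E(K_4)$, both $F$ and its preimage have rank $3$ minus the number of $F$-components that avoid the vertex $4$. So $Q_k(\cG)\subseteq Q_k(\cH)$ for all $k$, and the edge measures agree. However, the preimage of the triangle $124$ is a union of ladders. Thus Theorem~\ref{thm:rigid}(1) fails for finite $3$-connected components.
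\end{ex}

\begin{ex}[A $4$-connected obstruction]\label{ex:four}
We modify an example from \cite{BTT}. For $n\ge5$ take layers $\{a_i,b_i\}$, $i\in\mathbb Z/n\mathbb Z$, and join consecutive layers completely. This graph is $4$-connected. Add vertices $c_i,c_i'$ joined to all of $a_i,b_i,a_{i+1},b_{i+1}$. To obtain $G_n$, add vertices $d_i$ joined to $c_i,c_i',a_i,a_{i+1}$. To obtain $H_n$, join $d_i$ to $c_i,c_i',b_i,a_{i+1}$ instead. Every new vertex has four earlier neighbors, so both graphs are $4$-connected.

After the part between layers $n-1$ and $0$ is removed, the two graphs differ by Whitney twists at the layers. Their rank functions therefore differ by a bounded amount. Along a locally-globally convergent subsequence of $(G_n)$, the sequence alternating between $G_n$ and $H_n$ is quotient-convergent. It is not even locally convergent, since a fifth of the vertices of $G_n$ have degree $10$ and no vertex of $H_n$ does.
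\end{ex}

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:rigid} constructs thin leafless forests and proves Theorem~\ref{thm:rigid}. Section~\ref{sec:class} proves Theorem~\ref{thm:class}, and Section~\ref{sec:finite} treats finite graph sequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphings and counting}

A \textbf{graphing} $\cG=(X,E,\mu)$ is a simple Borel graph of bounded degree on a standard Borel space with a finite measure, such that every partial Borel bijection moving points within their components preserves $\mu$. Atoms are allowed. We write $\Delta$ for the degree bound, $V(F)$ for the set of endpoints of an edge set $F$, and $\partial S$ for the set of edges with exactly one endpoint in $S$.

For a Borel family $\cA$ of finite subgraphs, each contained in one component, put
\[
\nu(\cA)=\int_X\ \sum_{A\in\cA,\ x\in V(A)}\frac1{|V(A)|}\,d\mu(x).
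\]
By the mass transport principle, double counting within components is valid for $\nu$. Its restriction to single edges is the edge measure $\eta$. In this notation, $\rho(F)$ is $\mu(X)$ minus the $\nu$-measure of the finite components of $(X,F)$. We use four properties of the rank.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} It is increasing and submodular, and $|\rho(F)-\rho(F')|\le\eta(F\triangle F')$.
\item\label{R2} A forest $F$ with finite components has $\rho(F)=\eta(F)$. The rank of any Borel set is the supremum of the measures of such forests inside it.
\item\label{R3} The finite components of $F$ that contain a cycle have $\nu$-measure at most $\eta(F)-\rho(F)$.
\item\label{R4} For $D\subseteq F$, the finite components of $F$ that are disconnected by deleting $D$ have $\nu$-measure at most $\rho(F)-\rho(F\setminus D)$.
\end{enumerate}
The first two are in \cite{LovMatroid,BBLTc}. For \ref{R3}, delete one edge of a cycle in each such component, and for \ref{R4}, count components. All four also hold for finite multigraphs whose vertices have equal weights.

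Almost every component of a graphing has $0$, $1$, $2$ or infinitely many ends \cite{Adams}. The $2$-ended part is hyperfinite: its components can be made finite by deleting an edge set of arbitrarily small measure \cite{Miller}.

\subsection{Sparse families and sides}

A locally finite Borel graph has a Borel proper coloring with countably many colors, and $\Delta+1$ colors suffice when the degrees are at most $\Delta$ \cite{KST}. We often use this as follows. Suppose that each member of a Borel family of vertices, edges or finite configurations is assigned a finite subgraph of its component that contains it. Then the family has a countable Borel partition such that, in each class, the assigned subgraphs are pairwise disjoint and have the same numbers of vertices and edges. Indeed, once these numbers and the diameter are fixed, the intersection graph is locally finite. We call this a \textbf{sparse partition}. All choices of finite subgraphs below can be made in a Borel way, by the Lusin--Novikov theorem.

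A \textbf{side} of a finite vertex set $S$ in a component $K$ is a component of $K-S$.

\begin{lem}\label{lem:sides}
Let $A\subseteq X$ be Borel. In almost every component that meets $A$, every infinite side of every finite vertex set meets $A$. The same holds for the infinite components left after deleting finitely many edges.
\end{lem}
\begin{proof}
Let each vertex divide a unit mass equally among its nearest points in $A$. If an infinite side of $S$ misses $A$, then all of its mass goes to the finite set of points within distance $\max_{s\in S}\operatorname{dist}(s,A)$ of $S$. Some vertex then receives infinite mass, which happens only on a null set. For the last statement, take $S$ to be the set of endpoints of the deleted edges.
\end{proof}

\subsection{Local statistics and covers}

A \textbf{cover} of $\cG$ is a graphing $\cG'$ with a measure-preserving Borel map to $\cG$ that sends each component isomorphically onto a component. Pulling back colorings shows that $\cG\preceq\cG'$.

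If $\cG\preceq\cH$, then the case $k=1$ shows that their rooted components have the same distribution. In particular, one is well connected if and only if the other is. Every sequence of finite graphs of uniformly bounded degree has a subsequence that converges locally-globally to a graphing \cite{HLS}.

\begin{lem}[see \cite{BBLTc}]\label{lem:easy}
If $\cG\preceq\cH$, then $Q_k(\cG)\subseteq Q_k(\cH)$ for all $k$. If graphs of uniformly bounded degree converge locally-globally to $\cG$, then their rank functions quotient-converge to $\rho_\cG$.
\end{lem}
\begin{proof}
An edge coloring can be encoded by a vertex coloring: give distinct names to vertices within distance $2$, and let each vertex record its own name and the color of the edge to each named neighbor. The encoded $r$-ball around $x$ determines $1/|[x]_F|$ up to $1/r$, for every union $F$ of color classes. So decoding a vertex coloring with nearby statistics gives a nearby quotient.
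\end{proof}

\section{Thin leafless forests and rigidity}\label{sec:rigid}

\subsection{Thin forests}

As in \cite{BTT}, a set $D\subseteq T\subseteq E$ is \textbf{disposable} in $T$ if $\rho(T\setminus D)=\rho(T)$. We call $T$ \textbf{superfluous} if it is a countable union of Borel sets that are disposable in $T$. Subsets of disposable sets are disposable. If all components of $(V(T),T)$ are infinite, then $D$ is disposable exactly when its deletion leaves them all infinite. When we speak of the components of a forest, we ignore isolated vertices.

\begin{thm}[{\cite[Theorem 3.1]{BTT}}]\label{thm:BTT}
The edge set of a weakly $2$-connected, infinitely-ended graphing can be covered by countably many Borel forests, each of which is leafless and infinitely-ended.
\end{thm}

We need only one such forest meeting almost every component, which also follows from \cite{CTT}. The next lemma makes it as thin as we like.

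\begin{lem}\label{lem:thin}
A weakly $2$-connected, infinitely-ended graphing contains Borel leafless infinitely-ended forests $T_1\supseteq T_2\supseteq\cdots$ such that $T_1$ meets almost every component, $T_{j+1}$ meets every component of $T_j$, and $\eta(T_j)\to0$. Each $T_j$ is superfluous.
\end{lem}
\begin{proof}
For $T_1$, take in each component the first forest from Theorem~\ref{thm:BTT} that meets it. Suppose $T_j$ is given, and call its vertices of degree at least $3$ branch vertices. By Lemma~\ref{lem:sides}, applied to $T_j$, each edge lies on a finite path between consecutive branch vertices. Call these paths segments. Color the segments so that two of the same color neither share an endpoint nor are joined by a segment. This can be done with $q$ colors, where $q$ depends only on $\Delta$.

Obtain $T_{j+1}$ by deleting the color class of largest edge measure. Then $\eta(T_{j+1})\le(1-1/q)\eta(T_j)$. Each branch vertex loses at most one segment, so $T_{j+1}$ is leafless and contains all of these vertices. If a branch vertex loses a segment, then the far end of each of its remaining segments loses none. Thus every component of $T_{j+1}$ has at least three ends, and almost every one has infinitely many.

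Finally, partition the edges of $T_j$ according to the color of their segment and their position on it. After one class is deleted, every branch vertex still lies in a leafless forest of intact segments, and every other vertex is still joined to a branch vertex. So each class is disposable.
\end{proof}

We call the $T_j$ \textbf{thin forests}. Since $\mu(V(T_j))\to0$, every finite vertex set in a suitable conull set is disjoint from $V(T_j)$ for large $j$.

\subsection{Removable vertex sets}

\begin{defn}
A Borel set $F\subseteq E$ is \textbf{solid} if, for every $L$, it is a countable union of superfluous Borel sets of girth greater than $L$. A Borel set $Y\subseteq X$ is \textbf{removable} if its points have pairwise distance at least $3$, all components of $\cG-Y$ are infinite, and $E\setminus\partial Y$ is solid.
\end{defn}

\begin{prop}\label{prop:removable}
If $\cG$ is well connected, then $X$ has a countable Borel partition such that every Borel subset of a class is removable. In particular, the empty set is removable, so $E$ is solid.
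\end{prop}
\begin{proof}
We may treat the two types of components separately. In each case we assign to a vertex $x$ a finite subgraph $W_x$ of $\cG-x$ that contains all neighbors of $x$. We then take a sparse partition for the subgraphs $W_x\cup\{x\}$. If $Y$ lies in one class, its points have pairwise distance at least $3$, and $W_y\cap Y=\emptyset$ for all $y\in Y$.

\medskip\noindent{\bf The $3$-connected case.}
Let $K$ be the component of $x$. Since $K-x$ is $2$-connected, each neighbor of $x$ lies on a cycle of $K-x$ through one fixed edge. Let $W_x$ be the union of these cycles, which is $2$-connected.

The graph $K-Y$ is infinite and $2$-connected. Indeed, for $z\notin Y$, a path in $K-z$ between vertices outside $Y$ can be rerouted around each $y\in Y$ through $W_y-z$. Any two edges of $K-Y$ therefore lie on a common cycle, so every edge lies on a cycle longer than $L$. Choose one such cycle for each edge and take a sparse partition. The union of the cycles in one class has girth greater than $L$. It is superfluous because, for each $t$, the $t$-th edges of its cycles form a disposable set.

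\medskip\noindent{\bf The infinitely-ended case.}
Let $T_j$ be thin forests and put $A_j=V(T_j)$. First partition $X$ according to the least $j$ with $x\notin A_j$, and fix this $j$. Let $u\notin A_j$ be a neighbor of $x$. For every $z\ne u$, the side of $\{x,z\}$ containing $u$ is infinite, so it meets $A_j$ by Lemma~\ref{lem:sides}. By Menger's theorem, $\cG-x$ contains two paths from $u$ to $A_j$ that share only $u$. Let $W_x$ consist of the neighbors of $x$ and all of these paths.

Put $\cG'=\cG-Y$, and let $v\neq z$ be vertices of $\cG'$. By Lemma~\ref{lem:sides} there is a path from $v$ to $A_j$ in $\cG-z$. If it meets $Y$ before $A_j$, stop at the vertex $u$ preceding its first vertex $y\in Y$, and continue along a path in $W_y$ that avoids $z$. Thus $v$ is joined to $A_j$ in $\cG'-z$. Now $T_j\subseteq\cG'$, and $T_j-z$ has only infinite components. It follows that each component of $\cG'$ is infinite and weakly $2$-connected. It also contains a tree of $T_j$, and so meets $A_l$ for every $l\ge j$.

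Given $L$ and an edge $e$ of $\cG'$, choose $l\ge j$ such that $A_l$ is at distance greater than $L$ from $e$. By Lemma~\ref{lem:sides} for $\cG'$, no single vertex separates the endpoints of $e$ from $A_l$. Menger's theorem gives a path $P_e$ in $\cG'$ through $e$ that meets $A_l$ exactly in its two endpoints. Partition the edges according to $l$, and then take a sparse partition for the paths $P_e$.

For one class, let $T$ be the union of $T_l$ and the paths $P_e$. Every cycle of $T$ contains a whole path $P_e$, so $T$ has girth greater than $L$. No finite component arises if we delete the $t$-th edges of all the paths, or if we delete a set that is disposable in $T_l$. Hence $T$ is superfluous.
\end{proof}

\subsection{Transferring edge sets}\label{subsec:transfer}

In this subsection and the next, $\cG=(X,E,\mu)$ is a graphing. Each $\cH_n=(V_n,E_n,\mu_n)$ is a graphing, or a finite loopless multigraph with equal vertex weights and no isolated vertices. The degree bound of $\cH_n$ may depend on $n$. We write $\rho_n$ and $\eta_n$ for its rank and edge measure, and assume that
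\begin{equation}\label{eq:setting}
\limsup_n\eta_n(E_n)\le\eta(E),\qquad\text{and every quotient of $\rho$ is a limit of quotients of the $\rho_n$.}
\end{equation}
A sequence of sets or families in the $\cH_n$ is \textbf{negligible} if its measure tends to $0$. The words \textbf{nearly all} mean all but a negligible set.

\begin{lem}\label{lem:transfer}
One can assign to each Borel set $F\subseteq E$ a sequence of Borel sets $F^n\subseteq E_n$ with $\eta_n(F^n)\to\eta(F)$ and $\rho_n(F^n)\to\rho(F)$. The assignment preserves inclusion and disjointness, and it preserves finite Boolean operations up to negligible sets.
\end{lem}
\begin{proof}
Take refining finite Borel partitions $\cP_j$ of $E$ into matchings that together generate the Borel sets. By diagonalization, there are $j(n)\to\infty$, $\eps_n\to0$ and partitions $\{\widehat P:P\in\cP_{j(n)}\}$ of $E_n$ with the following property. If $F$ is a union of classes of $\cP_{j(n)}$ and $\widehat F$ is the corresponding union in $E_n$, then
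\[
|\rho_n(\widehat F)-\rho(F)|\le\eps_n/|\cP_{j(n)}|.
\]
A matching $P$ has $\rho(P)=\eta(P)$, while $\eta_n(\widehat P)\ge\rho_n(\widehat P)$. Summing over classes gives $\eta_n(\widehat F)\ge\eta(F)-\eps_n$. The same bound for $E\setminus F$, together with \eqref{eq:setting}, shows that $|\eta_n(\widehat F)-\eta(F)|\to0$ uniformly in $F$.

For an arbitrary Borel set $F$, let $F_j$ be the union of the classes $P\in\cP_j$ with $\eta(F\cap P)>\eta(P)/2$, and put $F^n=\widehat{F_{j(n)}}$. Since $\eta(F\triangle F_j)\to0$, the claims follow from \ref{R1}.
\end{proof}

The following lemma treats long cycles and leafless forests by the same argument.

\begin{lem}\label{lem:solid}
If $F$ is solid, then $\mu_n(V(F^n))\to\rho(F)$.
\end{lem}
\begin{proof}
We must show that the finite components of $(V(F^n),F^n)$ form a negligible family. Fix $L$, and call a component small if it has at least one and at most $L$ edges.

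Let $T$ be superfluous and of girth greater than $L$. Partition $T$ into disposable sets $D_1,D_2,\dots$, so finely that no connected subgraph with $L+1$ edges has two edges in the same class. A union $U$ of at most $L$ classes then has components with at most $L$ edges. It is therefore a forest, and $\rho(U)=\eta(U)$.

Given $\eps>0$, choose $m$ with $\sum_{i>m}\eta(D_i)<\eps$. The small components of $T^n$ that are not contained in $D_1^n\cup\dots\cup D_m^n$ have measure at most $\eps+o(1)$. Every other small component is a component of $U^n$ for one of finitely many sets $U$ as above. By \ref{R3}, nearly all of them are trees. Such a tree is disconnected by deleting $D_i^n$ for some $i\le m$. Since $D_i$ is disposable in $T$, these trees are negligible by \ref{R4}. As $\eps$ was arbitrary, the edges in small components of $T^n$ are negligible.

Finitely many such sets $T\subseteq F$ cover all but an arbitrarily small part of $F$. An edge of $T^n$ that lies in a small component of $F^n$ also lies in a small component of $T^n$. Hence the small components of $F^n$ are negligible. The components with more than $L$ edges have measure at most $\eta_n(E_n)/L$, and we let $L\to\infty$.
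\end{proof}

\subsection{Proof of rigidity}

\begin{prop}\label{prop:main}
Assume \eqref{eq:setting}, with $\cG$ well connected. Then $\mu_n(V_n)\to\mu(X)$. After the deletion of a negligible edge set, the $\cH_n$ have degree at most $\Delta$, and every $P_r(\cG,f)$ is a limit of measures $P_r(\cH_n,f_n)$.
\end{prop}
\begin{proof}
The set $E$ is solid and has rank $\mu(X)$, so the first statement follows from Lemma~\ref{lem:solid}. By the rank formula, it has the following consequence.
\begin{equation}\label{eq:principle}
\text{If $\cG-D$ has no finite components, then those of $\cH_n-D^n$ are negligible.}
\end{equation}

Fix a partition of $E$ into Borel matchings $M_1,\dots,M_q$. Let $\sigma_i$ be the involution of $X$ that exchanges the endpoints of each edge of $M_i$ and fixes all other points. Refine the partition of Proposition~\ref{prop:removable} so that the set $I(x)=\{i:\sigma_ix\neq x\}$ is constant on each class. Call the Borel subsets of its classes \textbf{basic}. For a basic set $Y$ put
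\[
V_n(Y)=\{v\in V_n:\text{ every edge at $v$ belongs to $(\partial Y)^n$}\}.
\]
This is monotone in $Y$. The set $E\setminus\partial Y$ is solid and has rank $\mu(X)-\mu(Y)$, so Lemma~\ref{lem:solid} gives
\begin{equation}\label{eq:vertices}
\mu_n(V_n(Y))\to\mu(Y).
\end{equation}

\begin{cl}\label{cl:stars}
If $Y$ is basic and $i\in I(Y)$, then nearly all vertices of $V_n(Y)$ have an edge in $M_i^n$. If $Y$ and $Y'$ are disjoint basic sets, then $V_n(Y)\cap V_n(Y')$ is negligible.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:stars}]
Take $D=\partial Y\setminus M_i$ for the first statement and $D=\partial Y\cap\partial Y'$ for the second. A vertex of $Y$ has degree at least $3$ and at most one neighbor in $Y'$. So in both cases it keeps an edge to $\cG-Y$, and $\cG-D$ has no finite components. Nearly all of the offending vertices are isolated in $\cH_n-D^n$, and \eqref{eq:principle} applies.
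\end{proof}

Given $\eps>0$, choose disjoint basic sets $Y_1,\dots,Y_m$ that cover $X$ up to measure $\eps$. For nearly all $v\in V_n(Y_j)$ and each $i\in I(Y_j)$, mark one incidence of $v$ with an edge of $M_i^n$. We omit the vertices that lie in two of the sets $V_n(Y_j)$. By \eqref{eq:vertices}, the marked incidences have measure at least $2\eta(E)-\Delta\eps-o(1)$. All incidences together have measure $2\eta(E)+o(1)$.

Delete every edge with an unmarked incidence, letting $\eps$ tend to $0$ slowly with $n$, and drop the isolated vertices. Only negligible sets are removed, so all previous statements remain true. From now on $\cH_n$ has degree at most $\Delta$, and the sets $M_i^n$ partition its edges into matchings. Let $\sigma_i^n$ be the corresponding involutions.

\begin{cl}\label{cl:equivariant}
If $Y$ and $Y'=\sigma_iY$ are basic, then $\sigma_i^nV_n(Y)=V_n(Y')$ up to a negligible set.
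\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:equivariant}]
If $i\notin I(Y)$, then $\sigma_i$ fixes $Y$ and $\sigma_i^n$ fixes $V_n(Y)$ pointwise. Otherwise $Y$ and $Y'$ are disjoint, and the matching $M=M_i\cap\partial Y=M_i\cap\partial Y'$ has measure $\mu(Y)$. By Claim~\ref{cl:stars}, $M^n$ covers nearly all of $V_n(Y)\cup V_n(Y')$. By \eqref{eq:vertices}, it covers only a negligible set of other vertices. An edge of $M^n$ with both endpoints in $V_n(Y)$ is, with negligibly many exceptions, a component of $\cH_n-(\partial Y\setminus M_i)^n$. These edges are negligible by \eqref{eq:principle}, and the same holds for $Y'$. Thus $M^n$ is a perfect matching between $V_n(Y)$ and $V_n(Y')$, up to negligible sets.
\end{proof}

For a word $w$ in the $\sigma_i$, let $w^n$ be the same word in the $\sigma_i^n$. By \eqref{eq:vertices} and Claim~\ref{cl:stars}, a statement about nearly all vertices of $V_n(Y)$ can be checked separately on the classes of a countable Borel partition of $Y$. We may therefore always assume that the successive images of $Y$ along $w$ are basic. Then $w^nV_n(Y)=V_n(wY)$ up to a negligible set. In particular, if $wY\cap Y=\emptyset$, then $w^n$ moves nearly all vertices of $V_n(Y)$.

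\begin{cl}\label{cl:closed}
If $w$ fixes a basic set $Y$ pointwise, then $w^n$ fixes nearly all vertices of $V_n(Y)$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:closed}]
We use induction on the length $\ell$ of $w$. After partitioning $Y$, we may assume that the closed walks traced by $w$ from its points all have the same pattern of repeated vertices. If they have a proper closed subwalk, apply the induction hypothesis to that subwalk and to the walk left after removing it. The words $\sigma_i$ with $i\notin I(Y)$ and $\sigma_i\sigma_i$ are immediate.

In the remaining case the walks are cycles. After a further partition, the successive images $Y_0,\dots,Y_{\ell-1}$ of $Y$ are disjoint. The union $C$ of the cycles has rank $(\ell-1)\mu(Y)$. By the proof of Claim~\ref{cl:equivariant}, $C^n$ consists, up to a negligible set, of perfect matchings between cyclically consecutive sets $V_n(Y_t)$. So nearly all of its finite components are cycles whose lengths are multiples of $\ell$. Let $a_n$ be the measure of those of length $\ell$, and let $b_n$ be the measure of the longer ones. The rank formula and the vertex count give
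\[
a_n+b_n=\mu(Y)+o(1),\qquad \ell a_n+2\ell b_n\le\ell\mu(Y)+o(1).
\]
Hence $a_n\to\mu(Y)$, which proves the claim.
\end{proof}

Now fix $f$, $r$ and $\eps$. Choose disjoint basic sets $Z_1,\dots,Z_m$ that cover $X$ up to measure $\eps$ and have the following properties for every word $w$ of length at most $2r+1$. The set $wZ_j$ is basic, $f$ is constant on it, and either $w$ fixes $Z_j$ pointwise or $wZ_j\cap Z_j=\emptyset$. On $V_n(wZ_j)$, let $f_n$ take the value of $f$ on $wZ_j$. By Claim~\ref{cl:stars}, these prescriptions conflict only on a negligible set. Define $f_n$ arbitrarily there and on the remaining vertices.

A rooted $r$-ball is determined by the set of words of length at most $2r+1$ that fix the root. So nearly all vertices of $V_n(Z_j)$ have the same colored $r$-ball as the points of $Z_j$. The measures $P_r(\cG,f)$ and $P_r(\cH_n,f_n)$ are therefore within $2\eps+o(1)$ in total variation norm. Letting $\eps$ tend to $0$ slowly completes the proof.
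\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Both ``if'' statements follow from Lemma~\ref{lem:easy}. The rest of part (1) is Proposition~\ref{prop:main} for the constant sequence $\cH_n=\cH$. Since $\cH$ has bounded degree, deleting a negligible edge set changes its statistics by $o(1)$.

For part (2), note that $\eta(E)$ is the maximum of $\sum_i\rho(E_i)$ over finite Borel partitions, attained by a partition into matchings. Thus quotient-equivalent graphings have equal total edge measure. Part (1) gives $\cG\preceq\cH$. Then $\cH$ is well connected, and part (1) also gives $\cH\preceq\cG$.
\end{proof}

\section{Factor maps and the classification}\label{sec:class}

\subsection{Cuts and reduced graphings}

A \textbf{cut} is a finite edge set of the form $\partial S$, where $S$ is a set of vertices in one component $K$. If $K$ has infinitely many ends, we also require $S$ to be finite. Unless $K$ has exactly two ends, every cut in $K$ is thus the boundary of a finite set. We record a direct consequence of the definition.
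\begin{quote}
$(*)$ A finite set $D\subseteq E(K)$ contains no cut through $d\in D$ exactly when the endpoints of $d$ are connected in $K-D$, or $K$ is infinitely-ended and both endpoints lie in infinite components of $K-D$.
\end{quote}
A \textbf{bond} is a minimal nonempty cut. The cuts in a component are closed under symmetric difference. Hence each cut is a disjoint union of bonds, and the bonds inside a finite edge set are the circuits of a binary matroid. In particular, lying on a common bond is a transitive relation on edges \cite{Oxley}.

\begin{lem}\label{lem:indep}
Let $F,D\subseteq E$ be disjoint Borel sets. If each $d\in D$ is the only edge of $F\cup D$ in some cut, then $\rho(F\cup D)=\rho(F)+\eta(D)$. Consequently, a Borel bijection of edge sets that preserves the edge measure, and preserves bonds in both directions, is a weak isomorphism.
\end{lem}
\begin{proof}
The edges of $D$ are bridges of $F\cup D$, so the formula holds on the finite components of $F\cup D$. On the $2$-ended part of the graphing, it follows from this case by hyperfiniteness and \ref{R1}.

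In any other infinite component of $F\cup D$, each $d\in D$ cuts off a finite part. Assign to $d$ the $F$-component of its endpoint in that part. This assignment is injective, since two edges with the same image would cut off finite parts whose union is the whole component. The rank therefore increases by at least $\eta(D)$, and \ref{R1} gives equality.

Each edge of a forest with finite components is the only edge of that forest in some bond. So a bijection as in the statement sends such a forest to a set whose rank equals its measure. By \ref{R2}, neither the bijection nor its inverse decreases the rank.
\end{proof}

A graphing is \textbf{reduced} if almost every component is a single edge, or is $2$-connected, or is weakly $2$-connected with infinitely many ends. In each of these cases, the star of every vertex is a bond. By the thin forests of a reduced graphing we mean those of its infinitely-ended part.

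\begin{lem}[{\cite[Subsection 5.5]{BTT}}]\label{lem:reduce}
Every graphing is weakly isomorphic to a reduced graphing, obtained from it by splitting vertices.
\end{lem}

The splitting keeps together the union of the bi-infinite paths in each infinitely-ended component, and separates everything else into blocks. It does not increase degrees.

\subsection{Factor maps}

A \textbf{factor map} is a Borel map $\fg:E(\cH)\to E(\cG)$ such that $\eta_\cH(\fg^{-1}F)=\eta_\cG(F)$ and $\rho_\cH(\fg^{-1}F)=\rho_\cG(F)$ for all Borel sets $F$.

\begin{lem}\label{lem:factor}
If $\cG$ and $\cH$ are quotient-equivalent, then there are a cover $\cH'$ of $\cH$ with $\cH'\equiv\cH$ and a factor map $\fg:E(\cH')\to E(\cG)$.
\end{lem}
\begin{proof}
Regard $V(\cH)$ and $E(\cG)$ as Borel subsets of $\{0,1\}^{\mathbb N}$, and let $U_i$ be the set of edges of $\cG$ whose $i$-th coordinate is $1$. The total edge measures agree, so Lemma~\ref{lem:transfer} applies with $\cH_n=\cH$. For $d\in E(\cH)$, let $\fg_n(d)$ have $i$-th coordinate $1$ exactly when $d\in U_i^n$. For every clopen set $U$, the measure and rank of $\fg_n^{-1}U$ tend to those of $U\cap E(\cG)$.

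Let $\Omega$ be the compact space of connected rooted graphs that obey the degree bound of $\cH$ and have vertex and edge labels in $\{0,1\}^{\mathbb N}$. Label each vertex of $\cH$ by itself and each edge by $\fg_n$. This pushes $\mu_\cH$ forward to a measure $\lambda_n$ on $\Omega$. Let $\lambda$ be a subsequential weak limit. It satisfies the mass transport principle, which passes to weak limits \cite{AL}. If edge labels are forgotten, all the $\lambda_n$ become the same measure. So the vertex labels identify $\lambda$-almost every graph with a component of $\cH$. Moving the root to a neighbor thus defines a graphing $\cH'$ on $(\Omega,\lambda)$ that covers $\cH$. Let $\fg$ read off the edge labels.

For a clopen set $U$, both the degree of the root in $\fg^{-1}U$ and the reciprocal of the size of its $\fg^{-1}U$-component are continuous on $\Omega$. Hence $\fg$ preserves the measure and rank of clopen sets. It follows that $\fg$ is measure preserving, and by \ref{R1} it preserves the rank of all Borel sets.

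Finally, every Borel coloring of $\Omega$ agrees with a continuous one outside a set of arbitrarily small $\lambda$-measure. The statistics of a continuous coloring under $\lambda$ are limits of its statistics under the $\lambda_n$, and these are statistics of colorings of $\cH$. So $\cH'\preceq\cH$. The reverse relation holds because $\cH'$ is a cover.
\end{proof}

For a Borel edge set $F$, let $\free(F)$ be the union of all cuts that are disjoint from $F$.

\begin{lem}\label{lem:free}
For a factor map $\fg$ and a Borel set $F\subseteq E(\cG)$, we have $\free(\fg^{-1}F)=\fg^{-1}(\free(F))$ up to a null set.
\end{lem}
\begin{proof}
An edge outside $\free(F)$ leaves no finite $F$-component, so adding all such edges to $F$ does not change the rank. On the other hand, a sparse partition and Lemma~\ref{lem:indep} write $\free(F)$ as a countable union of sets $D$ with $\rho(F\cup D)=\rho(F)+\eta(D)$. By \ref{R1}, this equality passes to subsets of $D$. These two properties therefore determine $\free(F)$ up to a null set. Both are preserved by taking preimages under $\fg$.
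\end{proof}

\subsection{Percolation and injectivity}\label{subsec:perc}

The next proposition uses both inclusions between the sets of quotients. Example~\ref{ex:k4} shows that one is not enough.

\begin{prop}\label{prop:inj}
Let $\cH$ be reduced and quotient-equivalent to $\cG$. Then every factor map $\fg:E(\cH)\to E(\cG)$ is injective on almost every component.
\end{prop}
\begin{proof}
\noindent{\bf The invariant.}
Fix $0<p<1$. For a finite Borel partition $\cP$ of the edges, keep each class independently with probability $p$, and let $m_p(\cP)$ be the expected rank of the kept edges. Put $m_p(\cH)=\sup_\cP m_p(\cP)$. This depends only on the quotients, so $m_p(\cG)=m_p(\cH)$. Write
\[
J(A,A'\mid F)=\rho(F\cup A)+\rho(F\cup A')-\rho(F)-\rho(F\cup A\cup A').
\]
For pairwise disjoint arguments, submodularity shows that $J$ is nonnegative and increasing in $A$ and $A'$. Splitting a class into two parts $A$ and $A'$ increases $m_p(\cP)$ by
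\begin{equation}\label{eq:split}
p(1-p)\,\mathbb E\,J(A,A'\mid F),
\end{equation}
where $F$ is the union of the other kept classes. In particular, $m_p$ is increasing under refinement.

For a percolation $\omega$ on $\cH$, call $\int\mathbb E\bigl(1-1/|[x]_\omega|\bigr)\,d\mu(x)$ its expected rank. If two percolations have the same law on every $R$-ball, their expected ranks differ by $O(1/R)$. Any partition can be refined so that it separates all edges in each $R$-ball. Hence $m_p(\cH)$ is the expected rank of Bernoulli percolation with parameter $p$.

Suppose the proposition fails. Then there is a Borel family $\Pi$ of disjoint pairs $(e,e')$ with $\nu(\Pi)>0$, where $e\ne e'$ lie in the same component and $\fg(e)=\fg(e')$. Let $m_p^\Pi$ be the expected rank of the percolation in which the two edges of each pair share a coin, while all coins are independent. A partition pulled back by $\fg$ keeps each pair together. It can be refined to separate all edges in each $R$-ball except for these pairs. Therefore
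\[
m_p(\cG)\le m_p^\Pi .
\]
This remains true for every subfamily of $\Pi$. We will find a subfamily and a value of $p$ with $m_p^\Pi<m_p(\cH)$, which is a contradiction.

\medskip\noindent{\bf Making a pair parallel.}
We assign to each pair a finite connected vertex set $S$ with $e,e'\in\partial S$. Let $y,y'$ be the endpoints of $e,e'$ outside $S$. Call the pair \textbf{parallel} over an edge set $F$ if $S$ is a component of $F$, and $y,y'$ lie either in the same $F$-component or in two infinite ones. After shrinking $\Pi$, we are in one of two cases.

In the first case, each pair lies on a cycle $C$. Let $S$ be the vertex set of one of the two paths of $C-\{e,e'\}$. Consider the event that $C-\{e,e'\}$ is open and $\partial S\setminus\{e,e'\}$ is closed. Here we take $p=1/2$.

In the second case, the components are infinitely-ended. Since stars are bonds, transitivity gives a bond containing $e$ and $e'$. By minimality, it equals $\partial S$ for a finite connected set $S$ all of whose sides are infinite. Shrink $\Pi$ so that a single thin forest $T$ avoids all the sets $S$.

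Almost every tree of $T$ has an infinite open cluster for some $p<1$. Indeed, on the union $T'$ of the other trees, the open edges form a forest with finite components for every $p<1$. This gives $p\,\eta(T')\le\mu(V(T'))$ for all $p<1$. But a non-null leafless infinitely-ended forest has average degree greater than $2$, so $T'$ is null.

Let $Z$ be the set of vertices whose open cluster in $T$ is infinite with probability at least $\delta$. After shrinking $\Pi$ again, we can choose $p<1$ and $\delta>0$ so that $Z$ meets the component of every pair. By Lemma~\ref{lem:sides}, there are finite paths from $y$ and $y'$ to $Z$ that avoid $S$. Consider the event that these paths and a spanning tree of $S$ are open, that $\partial S\setminus\{e,e'\}$ is closed, and that both paths end in infinite open clusters of $T$.

In either case, take a sparse partition for the finite subgraphs just described, including $\partial S$, and keep a class of positive measure. The event assigned to a pair then depends only on edges that belong to no pair. Its probability is at least some constant $c>0$. In the second case this follows from Harris' inequality, since the edges required to be closed play no part in the other conditions. On this event, the pair is parallel over the set of open edges whenever $e$ and $e'$ are closed, whatever the states of the other pairs.

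Let $F$ be a Borel set, and let $A,A'$ be the sets of first and second edges of a family of pairs that are parallel over $F$. Adding $A$ or $A'$ attaches each of the sets $S$ to a component that is not one of these sets. Adding the other edges afterwards does not change the rank. So $F\cup A$, $F\cup A'$ and $F\cup A\cup A'$ all have rank $\rho(F)+\eta(A)$, and
\begin{equation}\label{eq:parallel}
J(A,A'\mid F)=\eta(A).
\end{equation}

\medskip\noindent{\bf Separating the coins.}
Given $R$, partition $\Pi$ into Borel classes $\Pi_1,\dots,\Pi_s$ such that no $R$-ball meets two pairs of one class. Let $A_i,A_i'$ be the sets of first and second edges in $\Pi_i$. For $0\le t\le s$, define a percolation $\omega_t$ as follows. Each edge outside the pairs has its own coin. For $i\le t$, there is one coin for $A_i$ and another for $A_i'$. For $i>t$, there is a single coin for $A_i\cup A_i'$. The expected ranks of $\omega_0$ and $\omega_s$ are within $O(1/R)$ of $m_p^\Pi$ and $m_p(\cH)$, respectively.

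Pass to the Bernoulli cover of $\cH$, whose points also record the individual coins on their component \cite{LovBook}. There, $\omega_t$ is a Borel edge set once the finitely many shared coins are fixed. The expected ranks of $\omega_t$ and $\omega_{t-1}$ differ by the quantity \eqref{eq:split}, with $A=A_t$, $A'=A_t'$ and $F=\omega_t\setminus(A_t\cup A_t')$. By \eqref{eq:parallel} and the monotonicity of $J$, this is at least $p(1-p)c\,\nu(\Pi_t)$. Summing over $t$ and letting $R\to\infty$, we get
\[
m_p(\cH)-m_p^\Pi\ge p(1-p)c\,\nu(\Pi)>0.\qedhere
\]
\end{proof}

\subsection{Lifting the graph structure}

\begin{prop}\label{prop:lift}
Let $\cG$ and $\cH$ be reduced, and let $\fg:E(\cH)\to E(\cG)$ be a factor map that is injective on almost every component. Then $\cH$ is weakly isomorphic to a cover of $\cG$.
\end{prop}
\begin{proof}
Let $T_j$ be the thin forests of $\cG$, and fix a countable algebra of Borel sets that separates the points of $E(\cG)$. After discarding a null set of components, we may assume that the equality in Lemma~\ref{lem:free} holds everywhere for all sets $U$ and $U\cup T_j$, with $U$ in this algebra. Below, $K$ denotes the component of an edge $d$ of $\cH$.

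\begin{cl}\label{cl:down}
For almost every $d$ and every cut $D\ni d$, the set $\fg(D)$ contains a cut through $\fg(d)$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:down}]
Suppose not, and apply $(*)$ in $\cG$. If a path in $\cG-\fg(D)$ joins the endpoints of $\fg(d)$, let $F$ be a member of the algebra that contains the path and avoids $\fg(D)$. In the other case, choose $j$ so that $T_j$ avoids $\fg(D)$. By Lemma~\ref{lem:sides}, both endpoints are joined to $T_j$ by paths in $\cG-\fg(D)$. Let $F=U\cup T_j$, where $U$ contains these paths and avoids $\fg(D)$. In either case $\fg(d)\notin\free(F)$. But the cut $D$ shows that $d\in\free(\fg^{-1}F)$, which contradicts Lemma~\ref{lem:free}.
\end{proof}

\begin{cl}\label{cl:up}
For almost every $d$ and every cut $B\ni\fg(d)$, the set $D=E(K)\cap\fg^{-1}B$ contains a cut through $d$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:up}]
The set $D$ is finite by injectivity. Suppose that a path $P$ in $K-D$ joins the endpoints of $d$. Choose $U$ in the algebra that contains $\fg(P)$ and avoids $B$. Then $\fg(d)\in\free(U)$ and $d\notin\free(\fg^{-1}U)$, which is impossible. By $(*)$, the claim can therefore fail only if $K$ is infinitely-ended and both endpoints of $d$ lie in infinite components of $K-D$.

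By a sparse partition, it suffices to treat a Borel family $\cB$ of disjoint cuts of a fixed size $\ell$, each with one marked edge. Let $A$ be the set of edges $d$ that map to a marked edge and for which the claim fails with the corresponding cut. We show that $\eta(A)=0$.

Fix $N$ and a finite Borel partition of $\cB$. For a class $\cB'$, let $E'$ be its set of marked edges, and put $F'=\fg^{-1}(E(\cG)\setminus\bigcup\cB')$. By Lemma~\ref{lem:indep} in $\cG$, adding $\fg^{-1}E'$ to $F'$ raises the rank by its full measure. By \ref{R1}, the same holds for every Borel set $A'\subseteq\fg^{-1}E'$. Hence $\eta(A')$ is at most the measure of the finite $F'$-components that contain an endpoint of an edge of $A'$.

Let $A'$ consist of those $d\in A\cap\fg^{-1}E'$ for which every finite $F'$-component at an endpoint of $d$ has at least $N$ boundary edges. All boundary edges lie in $\fg^{-1}(\bigcup\cB')$, which has measure $\ell\eta(E')$. Each of them borders at most two components, so $\eta(A')\le2\ell\eta(E')/N$. The union of the sets $A'$ over all classes thus has measure at most $2\ell\eta(E(\cG))/N$.

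Now let the partition run through a refining sequence that separates the members of $\cB$. Fix $d\in A$. The sets $F'\cap E(K)$ belonging to its class increase to $E(K)\setminus D$. By Lemma~\ref{lem:sides}, the component of $K-D$ at either endpoint of $d$ contains a whole tree of a thin forest of $\cH$. It therefore contains $N$ disjoint rays. Eventually the $F'$-component of that endpoint contains the initial vertices of these rays. If it is finite, it has a boundary edge on each ray. So $d$ eventually belongs to $A'$. Fatou's lemma gives $\eta(A)\le2\ell\eta(E(\cG))/N$, and $N$ was arbitrary.
\end{proof}

Let $B$ be a bond of $\cG$ that meets $\fg(E(K))$. By Claim~\ref{cl:up}, some bond $D$ of $K$ has $\fg(D)\subseteq B$. By Claim~\ref{cl:down} and the minimality of $B$, we have $\fg(D)=B$. Conversely, the image of a bond $D$ of $K$ contains a bond $B$. We have just seen that $B$ is the image of a bond of $K$, which lies in $D$ by injectivity and so equals $D$.

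Stars are bonds in both graphings. Hence $\fg(E(K))$ lies in one component of $\cG$, and it contains every star that it meets. So $\fg$ maps $E(K)$ bijectively onto the edge set of a component and preserves bonds in both directions.

Give $E(K)$ the graph structure of this image. Formally, the vertices of the new graph $\cG'$ are the pairs $(x,D)$, where $x\in V(\cG)$ and $D$ is a bond of $\cH$ that maps onto the star of $x$. This vertex is incident with the edges in $D$, and it is weighted as $D$ is by $\nu$. The partition of the edges into components is unchanged, so $\cG'$ is a graphing with the same edge measure as $\cH$.

The map $(x,D)\mapsto x$ is an isomorphism on each component. It preserves the vertex measure, because it preserves degrees and the edge measure. Thus $\cG'$ covers $\cG$. Since $\cG'$ and $\cH$ have the same bonds, Lemma~\ref{lem:indep} gives $\cG'\simeq\cH$.
\end{proof}

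\subsection{Proof of the uniqueness theorem}

A cover may have more local statistics than the graphing it covers. We deal with this by passing to a cover whose statistics cannot grow further.

\begin{lem}\label{lem:maximal}
Every graphing $\cG$ has a quotient-equivalent cover $\cK$ with the following property: every cover of $\cK$ that is quotient-equivalent to $\cG$ is local-global equivalent to $\cK$.
\end{lem}
\begin{proof}
Let $O_1,O_2,\dots$ list countable bases for all the spaces of $(r,k)$-statistics with degree bound $\Delta$. For a cover $\cK$ of $\cG$, let $\Phi(\cK)$ be the sum of $2^{-i}$ over those $i$ for which $O_i$ meets the corresponding set $L_{r,k}(\cK)$. If $\cK\preceq\cK'$, then $\Phi(\cK)\le\Phi(\cK')$, with equality only if $\cK\equiv\cK'$.

Put $\cK_1=\cG$. Among the covers of $\cK_i$ that are quotient-equivalent to $\cG$, choose $\cK_{i+1}$ with $\Phi(\cK_{i+1})$ within $1/i$ of the supremum. Let $\cK$ be the inverse limit, with coordinatewise adjacency. The involutions of a proper edge coloring of $\cG$ lift to measure-preserving involutions of the limit. So $\cK$ is a graphing, and it covers every $\cK_i$. Each Borel edge set of $\cK$ is approximated in measure by sets pulled back from the $\cK_i$. By \ref{R1}, $\cK$ is quotient-equivalent to $\cG$.

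A cover $\cK'$ of $\cK$ as in the statement covers every $\cK_i$. Hence $\Phi(\cK')\le\Phi(\cK_{i+1})+1/i\le\Phi(\cK)+1/i$ for all $i$, and $\cK'\equiv\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Both $\simeq$ and $\equiv$ imply quotient-equivalence, the latter by Lemma~\ref{lem:easy}.

Conversely, let $\cG$ and $\cH$ be quotient-equivalent. Lemma~\ref{lem:reduce} gives reduced graphings $\cG_1\simeq\cG$ and $\cH_1\simeq\cH$. Let $\cK$ be the cover of $\cG_1$ from Lemma~\ref{lem:maximal}. By Lemma~\ref{lem:factor}, there is a cover $\cH_2\equiv\cH_1$ with a factor map $E(\cH_2)\to E(\cK)$. Covers of reduced graphings are reduced, so Propositions~\ref{prop:inj} and~\ref{prop:lift} give a cover $\cH_3$ of $\cK$ with $\cH_3\simeq\cH_2$. It is quotient-equivalent to $\cG_1$, and so $\cH_3\equiv\cK$.

The same argument with $\cG_1$ in place of $\cH_1$ gives $\cG_1\equiv\cG_2\simeq\cG_3\equiv\cK$. In particular $\cG_3\equiv\cH_3$, which completes the chain.
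\end{proof}

\section{Convergence of finite graphic matroids}\label{sec:finite}

\subsection{Removing the dense part}

To apply Proposition~\ref{prop:main}, we must first bound the number of edges. We use the matroid union theorem \cite{Oxley}: the largest union of $k$ forests in a finite multigraph $H$ has
\[
\min_{D\subseteq E(H)}\bigl(|E(H)\setminus D|+k\,r_H(D)\bigr)
\]
edges.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Deleting a set of rank $o(c_n)$ changes all ranks by $o(c_n)$. So (2) implies (1), by Lemma~\ref{lem:easy}.

Assume (1). A union of $k$ forests in $H_n$ has at most $\sum_ir_{H_n}(E_i)$ edges, for some partition of $E(H_n)$ into $k$ classes $E_i$. The corresponding sums in $\cG$ are at most $\eta(E)$. For each fixed $k$, quotient-convergence and matroid union therefore give sets $D_n$ with
\[
|E(H_n)\setminus D_n|+k\,r_{H_n}(D_n)\le(\eta(E)+o(1))c_n.
\]
Let $k$ tend to infinity slowly with $n$. Then $D_n$ has rank $o(c_n)$. Delete $D_n$, the loops and the isolated vertices, and give each remaining vertex weight $1/c_n$. The resulting sequence satisfies \eqref{eq:setting}.

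By Proposition~\ref{prop:main}, deleting $o(c_n)$ further edges leaves multigraphs of degree at most $\Delta$ with $(1+o(1))c_n$ non-isolated vertices, and these converge locally to $\cG$. In particular, only $o(c_n)$ of their edges have a parallel edge, and we delete these too. The rank functions of the resulting graphs still quotient-converge to $\rho_\cG$. By Lemma~\ref{lem:easy}, every subsequential local-global limit is quotient-equivalent to $\cG$. By Theorem~\ref{thm:rigid}, it is local-global equivalent to $\cG$. Hence the whole sequence converges locally-globally to $\cG$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
One implication is Lemma~\ref{lem:easy}. If $(\rho_{G_n})$ quotient-converges, then all subsequential local-global limits of $(G_n)$ are quotient-equivalent. By Theorem~\ref{thm:rigid}, it suffices to show that such a limit $\cG$ is well connected.

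In case (c), the components of $\cG$ are trees of minimum degree at least $3$. These are weakly $3$-connected and infinitely-ended.

In cases (a) and (b), the components are infinite. A finite set with $t$ outside neighbors in $\cG$ also occurs in the $G_n$ for large $n$ in the subsequence. So $\cG$ is weakly $5$-connected in case (a) and weakly $3$-connected in case (b). It remains to consider the $2$-ended components. In case (b) there are none: the components inherit a positive isoperimetric constant, while the $2$-ended part is hyperfinite.

In case (a), suppose that a $2$-ended component $K$ has a separator with at most two vertices. By the mass transport principle, we may assume that it has infinitely many such separators of the same diameter. Choose two of them, $Z$ and $Z'$, that lie in finite connected sets at distance at least $2$ from each other. The side of $Z$ away from $Z'$ and the side of $Z'$ away from $Z$ are two infinite components of $K-(Z\cup Z')$. An inner vertex of a shortest path between the two connected sets lies in neither. It therefore lies in a finite component, which contradicts weak $5$-connectivity.
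\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonapprox}]
By \cite{BCLV,BCV}, there is a bounded-degree graphing $\cG_0$ that is not a local limit of finite graphs. (The edge labels in their example can be encoded by attaching finite graphs.) A graphing with finite components is a local limit, and mixtures of local limits are local limits. So we may assume that all components of $\cG_0$ are infinite.

Let $\Delta$ be the degree bound of $\cG_0$, put $m=\Delta+3$, and let $\cG$ be the Cartesian product of $\cG_0$ with $K_m$, normalized to have measure $1$. After two vertices are removed from a component, one of its $m$ layers is intact, and every remaining vertex lies in that layer or is adjacent to it. Hence $\cG$ is well connected.

If $\rho_\cG$ were a limit of finite graphic matroids, Theorem~\ref{thm:finite} would give bounded-degree graphs $H_n$ converging locally to $\cG$. The $m$-cliques of $\cG$ are exactly the fibers over the vertices of $\cG_0$. Form the graph whose vertices are the $m$-cliques of $H_n$, two of them being adjacent when an edge joins them. These graphs converge locally to $\cG_0$, a contradiction.
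\end{proof}

\end{document}
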